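\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\dic}{Dic}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{The DCI-groups of cube-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A finite group is a DCI-group if its automorphisms suffice to decide which of its Cayley digraphs are isomorphic. Kov\'acs and Somlai proved that the dihedral groups of square-free order have this property. We determine all DCI-groups of cube-free order. We also show that $\Z_2^3\times\Z_3^3$ and $\Z_3^4\times\Z_7^4$ are not DCI-groups. Thus the conjecture of Kov\'acs and Muzychuk on coprime direct products holds for abelian groups of cube-free order, but fails for abelian groups in general, even for those of odd order.
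\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a finite group $H$ and a set $X$ of non-identity elements of $H$, the \emph{Cayley digraph} $\cay(H,X)$ is the digraph on $H$ with an arc from $h$ to $xh$ for all $h\in H$ and $x\in X$. One calls $H$ a \emph{DCI-group} if $\cay(H,X)\cong\cay(H,Y)$ always implies that some automorphism of $H$ maps $X$ onto $Y$. One calls $H$ a \emph{CI-group} if this holds for inverse-closed sets. Both properties pass to subgroups.

The subject began with a question of \'Ad\'am~\cite{A} on cyclic groups. Muzychuk~\cite{M97} answered it by showing that $\Z_n$ is a DCI-group precisely when $n$ or $n/2$ is a square-free integer. The dihedral analogue is recent.

\begin{thm}[Kov\'acs and Somlai~\cite{KS}]\label{thm:KS}
For every odd square-free $m>1$, the dihedral group $D_{2m}$ of order $2m$ is a DCI-group.
\end{thm}

In the other direction, P\'alfy has condensed the known restrictions, among them those of \cite{LLP,DMS22}, into a short list. For odd $m$, let $\dic_{4m}=\Z_m\rtimes\Z_4$, where a generator of $\Z_4$ inverts $\Z_m$.

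\begin{thm}[{\cite[Theorem~2]{P}}]\label{thm:list}
Every DCI-group is a direct product of groups of pairwise coprime orders, each of which is elementary abelian, or $\Z_4$, $Q_8$ or $\alt(4)$, or $D_{2m}$ or $\dic_{4m}$ with $m>1$ odd and square-free.
\end{thm}

It remains to decide which of these products are DCI-groups. Kov\'acs and Muzychuk~\cite{KM} conjectured that a direct product of DCI-groups of coprime orders is always one. This is true for $\Z_p^2\times\Z_n$ with $n$ square-free and prime to $p$, and for $\Z_p^2\times\Z_q^2$~\cite{KMPRS}. Reductions to Sylow subgroups for further abelian groups were obtained in \cite{D,WQYG}, under hypotheses on systems of blocks. Dobson and Morris~\cite{DM} extended Theorem~\ref{thm:KS} to families of groups of square-free or twice square-free order with a cyclic subgroup of index $2$, and to their coprime products with cyclic groups (see also \cite{DMMS}). Wu, Qin and Gao~\cite{WQG} proved that $\Z_p^2\times D_{2q}$ is a DCI-group for odd primes with $q>2p^2$. They also found a counterexample to the conjecture, namely $\alt(4)\times\Z_5$.

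Our main result settles the problem for all cube-free orders.

\begin{thm}\label{thm:main}
A group of cube-free order is a DCI-group if and only if it is one of the following.
\begin{enumerate}[\rm (a)]
\item $\alt(4)$.
\item An abelian group whose Sylow subgroups of odd order are elementary abelian.
\item $A\times D_{2m}$ or $A\times\dic_{4m}$, where $m>1$ is odd and square-free, $A$ is as in {\rm(b)}, $\gcd(|A|,2m)=1$, and at least one of the following holds:
\begin{itemize}
\item[\rm(c1)] $\gcd(m,p^2-1)=1$ for every prime $p$ such that $p^2$ divides $|A|$;
\item[\rm(c2)] $m$ is a prime and $A\cong\Z_p^2$ for a prime $p$.
\end{itemize}
\end{enumerate}
\end{thm}

In view of \cite{M97,KS,DM}, we claim no novelty for the positive statement when all Sylow subgroups of odd order are cyclic. The new features are that any number of Sylow subgroups $\Z_p^2$ may occur, and that an arithmetic condition then appears. For example, $\Z_5^2\times\Z_7$, $\Z_5^2\times D_6$ and $\Z_7\times D_6$ are DCI-groups, while $\Z_5^2\times\Z_7\times D_6$ is not.

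Part (b) suggests that the conjecture might at least hold for abelian groups. This fails as soon as cubes are allowed.

\begin{thm}\label{thm:non}
Let $q$ be a prime and let $E$ be a direct product of $q+1$ cyclic groups whose orders are primes congruent to $1$ modulo $q$, not necessarily distinct. Then $\Z_q^{q+1}\times E$ is not a DCI-group. If $q=2$, then neither is $Q_8\times E$.
\end{thm}

In particular, $\Z_2^3\times\Z_3^3$ and $\Z_3^4\times\Z_7^4$ are not DCI-groups, although their Sylow subgroups are~\cite{HM}. As $\Z_2^6$ is not a DCI-group~\cite{N}, Theorems~\ref{thm:list} and \ref{thm:non} also give the following.

\begin{cor}\label{cor:8}
A DCI-group of order divisible by $8$ is the direct product of $\Z_2^3$, $\Z_2^4$, $\Z_2^5$ or $Q_8$ with an abelian group whose order is a product of at most two odd primes, counted with multiplicity.
\end{cor}

As in \cite{M99,KS}, we begin with a minimal group generated by two regular subgroups, and this step depends on the classification of finite simple groups. We then write down an isomorphism between the two subgroups, one prime at a time, and use Clifford theory to show that it has the required property.

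Section~\ref{sec:pairs} restates the positive part of Theorem~\ref{thm:main} as Theorem~\ref{thm:v2}. The isomorphism is constructed in Section~\ref{sec:reduced}, and Theorem~\ref{thm:v2} is proved in Section~\ref{sec:proof}. Section~\ref{sec:non} contains the counterexamples, which can be read independently.

\subsection*{Notation}
\begin{itemize}
\item Permutation groups act on the right. If $\delta$ is a system of blocks for $G$, then $G_\delta$ and $G^\delta$ are the kernel and the image of the action on $\delta$. The group induced by $N$ on an invariant set $\Delta$ is $N^\Delta$.
\item $\pi(n)$ is the set of prime divisors of $n$. If $X$ has a unique Sylow $p$-subgroup, it is denoted by $X_p$. The Fitting and Frattini subgroups are $F(X)$ and $\Phi(X)$.
\item $\underline X$ is the sum of the elements of $X$ in a group algebra or permutation module.
\item The symbol $X'$ never denotes a derived subgroup.
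\end{itemize}
Standard facts on coprime action and solvable groups can be found in \cite{G}.

\section{Pairs of regular subgroups}\label{sec:pairs}

Let $H$ and $H'$ be isomorphic regular subgroups of $G\le\sym(\Omega)$, and let $\omega\in\Omega$. Define the bijection $f:H\to H'$ by $\omega^h=\omega^{f(h)}$. We call an isomorphism $\alpha:H\to H'$ \emph{compatible} with $G$ (at $\omega$) if
\[
\omega^{h^\alpha}\in\omega^{hG_\omega}\quad\text{for all }h\in H.
\]
In this case the permutation $\omega^h\mapsto\omega^{h^\alpha}$ conjugates $H$ to $H'$ and preserves every $G$-orbit on $\Omega\times\Omega$. So it is an automorphism of every $G$-invariant digraph.

The pair $(H,H')$ is \emph{reduced} if $G=\langle H^x,H'^y\rangle$ for all $x,y\in G$. Any pair can be made reduced by conjugating within the group it generates until that group is as small as possible. This is a variant of the minimal overgroups of \cite{M99,HM,KS}. By Babai's lemma~\cite[Lemma~3.1]{B}, $H$ is a DCI-group if and only if the regular subgroups isomorphic to $H$ are conjugate in the automorphism group of each of its Cayley digraphs. Hence the next theorem shows that the groups in (b) and (c) are DCI-groups.

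\begin{thm}\label{thm:v2}
Let $(H,H')$ be a reduced pair generating $G$, with $H$ as in Theorem~\ref{thm:main}(b) or (c). After replacing $H$ and $H'$ by suitable $G$-conjugates, there is an isomorphism $H\to H'$ compatible with $G$ at some point.
\end{thm}

For the induction we need a class closed under subgroups and quotients. A \emph{standard group} is a group $H$ of cube-free order with a decomposition
\[
H=A\times D,\qquad D=M\rtimes S,\qquad \gcd(|A|,|D|)=1,
\]
where $A$ is abelian with elementary abelian Sylow subgroups, $M$ is cyclic of odd square-free order $m$, and $S=\langle s\rangle$ has order dividing $4$, with $s$ inverting or centralising $M$. We put $C=A\times M$, and $z=s^2$ if $|S|=4$. The groups in (b) and (c) are standard; in (b) we take $M=1$ and $|S|\in\{1,4\}$. Every subgroup $U$ equals $(U\cap A)\times(U\cap D)$. All subgroups of $C\langle s^2\rangle$ are normal in $H$, and every other subgroup contains a Sylow $2$-subgroup of $H$.

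Let $G$ be transitive and let $G_\omega=G_0<G_1<\dots<G_n=G$ be an unrefinable chain, with corresponding systems of blocks $\delta_0,\dots,\delta_n$. Its $i$-th \emph{layer} is the primitive group induced by $G_i$ on the $\delta_{i-1}$-blocks inside $\omega^{G_i}$. The chain is \emph{affine} if every layer is a subgroup of some $\AGL(e,p)$, $e\le2$, acting on $p^e$ points.

\begin{lem}\label{lem:chain}
Suppose that $G$ has an affine chain $(G_i)$.
\begin{enumerate}[\rm (i)]
\item The group induced by $G$ on the orbits of a normal subgroup has an affine chain, whose layers are among those of $G$.
\item $C_G(F(G))\le F(G)$.
\item Let $T\le G$. If each $|T\cap G_i:T\cap G_{i-1}|$ equals $2$ or divides $|G_i:G_{i-1}|$, then $T$ has an affine chain on $\omega^T$. This is the case if $H\le G$ is regular and standard and $T\cap H$ is transitive on $\omega^T$.
\item If $V\le G$ is a regular abelian $p$-subgroup, then every automorphism of $G$ of order prime to $p$ that centralises $V$ is trivial.
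\end{enumerate}
\end{lem}
\begin{proof}
(i): For $N\lhd G$, use the chain $(G_iN)$ and note that $G_i\cap G_{i-1}N$ is $G_{i-1}$ or $G_i$.

(ii): It suffices to show that the product $E$ of the components of $G$ is trivial. Otherwise, take the least $i$ with $E\le G_i$. Then $E$ induces a non-trivial normal subgroup of the $i$-th layer that is a central product of quasisimple groups. A primitive affine group has no such subgroup.

(iii): It is enough to consider a group $X\le\AGL(2,p)$ acting on an orbit $Y$ of length $p$ or $p^2$. If $|Y|=p^2$, then $X$ contains a non-trivial translation. So it is primitive affine, or it preserves a parallel class and has two layers in $\AGL(1,p)$. If $Y$ is a line, the assertion is clear. Suppose that $|Y|=p$ and $Y$ is not a line. Then $p$ is odd and $X$ has no non-trivial translations, so it embeds in $\GL(2,p)$. If its image contained $\SL(2,p)$, the central involution would fix a unique point, and the orbits would have lengths $1$ and $p^2-1$. As two distinct subgroups of order $p$ in $\GL(2,p)$ generate $\SL(2,p)$, the group $X$ has a unique subgroup of order $p$. Hence $X^Y\le\AGL(1,p)$.

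For the last sentence, put $B_i=H\cap G_i$. The index in question is an orbit length of a subgroup of $B_i$ on the $i$-th layer. Either $B_{i-1}\lhd B_i$ and $B_i$ acts regularly there, or the degree is a prime $q\mid m$ and $B_i$ acts as $D_{2q}$.

(iv): Here $P=F(G)$ is a $p$-group and $C_P(V)\le V$. By Thompson's lemma \cite[Theorem~5.3.4]{G}, the automorphism centralises $P$. By (ii) it also centralises $G/P$, so it is trivial.
\end{proof}

\section{Reduced pairs}\label{sec:reduced}

We first prove the following substitute for the solvability theorem of \cite{KS}. The use of primitive prime divisors in its proof comes from \cite{M99,KS}.

\begin{thm}\label{thm:affine}
The group generated by a reduced pair of standard groups has an affine chain.
\end{thm}

We need the following consequence of the classifications in \cite{L,LPS}.

\begin{prop}\label{prop:prim}
Let $P$ be a primitive group, not of affine type, with a regular standard subgroup $B$. Then $P$ has degree $j^l$ and socle $T^l$, where $l\le2$, the action is the product action if $l=2$, and $T\le\sym(j)$ is one of the following:
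\begin{enumerate}[\rm (a)]
\item $\alt(j)$, $j\ge5$;
\item $\PSL(d,r^u)$ on the $j=(r^{du}-1)/(r^u-1)$ projective points, with $r$ prime and $j\notin\{9,63\}$;
\item $\PSL(2,11)$ with $j=11$, or a Mathieu group $M_j$ with $j\in\{11,12,22,23\}$.
\end{enumerate}
If $l=2$, then $B$ is a direct product of regular abelian groups on the two coordinates.
\end{prop}
\begin{proof}
For abelian $B$, this is \cite[Theorem~1.1]{L} for cube-free degrees. In the projective case that theorem makes $B$ a product of cyclic groups of order $j$, which excludes $j=9,63$.

If $B$ is non-abelian, then $|B|$ is even and is not a proper power. By the O'Nan--Scott theorem, $P$ is almost simple or has socle $T^2$ and degree $|T|$. The almost simple primitive groups that have a regular subgroup and do not contain the full alternating group are listed, with these subgroups, in \cite[Theorem~1.1 and Tables~16.1--16.3]{LPS}. Non-abelian standard groups occur there only for $\PSL(d,r^u)$ on points or hyperplanes and for $M_{22}$ on $22$ points.

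In the remaining case $|T|$ is cube-free, so $T=\PSL(2,r)$ with $r$ prime, and $|S|=4$. The abelian subgroup $C$ of $B$ has odd order $r(r^2-1)/8$ and lies in $T^2$. An abelian subgroup of $T$ of odd order has order $r$ or at most $(r+1)/2$. Hence $r=5$, and the projections of $C$ are $\Z_5$ and $\Z_3$. But then $C$ is self-centralising in $P$, whereas $z$ centralises $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Suppose that the $i$-th layer $P$ of an unrefinable chain of $G=\langle H,H'\rangle$ is not affine. Either $H\cap G_i$ or $C\cap G_i$ induces a regular subgroup of $P$, so Proposition~\ref{prop:prim} applies.

There is an odd prime $p\mid j$, not dividing $|N_{\sym(j)}(T):T|$, such that all semiregular subgroups of order $p$ in $T$ are conjugate in $T$. In case (a), any odd prime divisor of $j$ will do. In case (c), take the largest prime divisor of $j$ and use Sylow's theorem, or the fact that $M_{12}$ has a single class of fixed-point-free elements of order $3$. In case (b), take a primitive prime divisor $p$ of $r^{du}-1$; then $p>du$ and the Sylow $p$-subgroups of $T$ are cyclic. Since $j\ge5$ is cube-free and $j\ne9,63$, Zsigmondy's theorem~\cite{Z} provides such a prime unless $j=21$. In that case take $p=7$.

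Replace $G$ by $G^{\delta_{i-1}}$; it is still generated by any conjugates of the images of $H$ and $H'$. These images have normal semiregular subgroups $L$ and $L'$ of order $p^l$ that fix every $\delta_i$-block. Let $W\lhd G$ consist of the elements that fix every $\delta_i$-block and act on it within the socle of the corresponding copy of $P$. Then $L,L'\le W$. As $T^l$ is a minimal normal subgroup of $P$, the group $W$ is a subdirect product of copies of $T$. Hence $W=W_1\times\dots\times W_k$, where each projection $W\to W_a$ is equivalent to one of the coordinate maps $W\to T$.

The images of $L$ and $L'$ under a coordinate map are semiregular of order $p$. So, after conjugating $H'$ by an element of $W$, the groups $L$ and $L'$ have the same projection $Y_a$ to each $W_a$. Now $H$ and $H'$ both normalise $Y_1\times\dots\times Y_k$. This is therefore a non-trivial normal $p$-subgroup of $W$, a contradiction.
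\end{proof}

We next construct the isomorphism on $A$. Let $V$ and $V'$ be elementary abelian groups of the same order, $p$ or $p^2$, and let $\varphi:V\to V'$ be a bijection with $\varphi(1)=1$. Let them act regularly on a common set so that $\omega^v=\omega^{\varphi(v)}$. A \emph{linearisation} of $\varphi$ is an isomorphism $\alpha:V\to V'$ such that:
\begin{enumerate}[\rm (L1)]
\item if $L\le V$ has order $p$ and $\varphi$ maps every coset of $L$ onto a coset of some subgroup, then $\varphi=\alpha$ on $L$, and $\varphi(v)\in v^\alpha L^\alpha$ for all $v\in V$;
\item $\alpha$ is compatible with $\langle V,V'\rangle$.
\end{enumerate}
An isomorphism is a linearisation of itself. For a pair of regular standard groups, $p\in\pi(|A|)$ and $v\in A_p$, let $f_p(v)$ be the component of $f(v)$ in the direct factor $H'_p$.

\begin{lem}\label{lem:lin}
If $G$ has an affine chain, then $f_p:A_p\to H'_p$ is bijective and has a linearisation.
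\end{lem}
\begin{proof}
Put $V=A_p$ and $V'=H'_p$. On a layer of degree $p$, at any base point, the subgroups of $V$ and $V'$ stabilising the block induce the same translation group. So $f_p$ is an isomorphism if $|V|=p$.

Suppose that there are two layers of degree $p$. Apply this observation to the upper layer at $\omega$, and to the lower layer at each $\omega^v$, $v\in V$. In suitable coordinates we get
\begin{equation}\label{eq:tri}
f_p(x,y)=(x,\,a(x)y+b(x)),\qquad a(x)\ne0,\quad a(0)=1,\quad b(0)=0.
\end{equation}
We may assume that $f_p$ is not additive, and we show that the identity matrix is a linearisation. If all lines parallel to $y=cx$ were mapped to lines, then $a$ would be an affine function without zeros, hence constant, and $b$ would be linear. So (L1) concerns only the line $x=0$, where it holds.

Let $N$ be the normal subgroup of $\langle V,V'\rangle$ consisting of its elements of the form $(x,y)\mapsto(x,y+c(x))$. If $|N|=p$, then $N\le V\cap V'$, so $a$ is constant, $|\langle V,V'\rangle|=p^2$, and $f_p$ is additive. Thus $N_\omega\ne1$. Its fixed points form a proper block, which must be the line $x=0$. So $N_\omega$ is transitive on every other vertical line, and (L2) follows.

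Finally, suppose that there is a layer of degree $p^2$. Then $f_p$ is the bijection defined by the regular actions of $V$ and $V'$ on this layer, so we may regard them as subgroups of $\AGL(2,p)$. If $p=2$, then $f_p$ is an isomorphism. If $\langle V,V'\rangle$ is a $p$-group, then $f_p$ has the form \eqref{eq:tri}. Otherwise the linear parts of $V$ and $V'$ have order $p$ and fix different directions $d$ and $d'$, which are also the directions of the translations in $V$ and $V'$, respectively. The group $\langle V,V'\rangle$ is then $2$-transitive, so (L2) holds for every isomorphism. Moreover, (L1) is vacuous. Indeed, suppose that subgroups of order $p$ in $V$ and $V'$ have a common orbit. If it is a line, its direction is both $d$ and $d'$. If not, the two subgroups coincide by the proof of Lemma~\ref{lem:chain}(iii), and again $d=d'$.
\end{proof}

We now list the properties to be carried through the induction. Once an isomorphism $\alpha:H\to H'$ is given, we write $h'=h^\alpha$ and $U'=U^\alpha$. Let $H$ be standard and let $\pi$ be a set of odd primes containing $\pi(m)$. We call $(G,H,\alpha,\omega)$ \emph{aligned} (for $\pi$) if the following hold.
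\begin{itemize}
\item[(A1)] $G$ has an affine chain, and $\GL(2,p)$ is a $\pi'$-group whenever $p^2$ divides $|A|$.
\item[(A2)] For $p\in\pi(|A|)$, the map $f_p$ is bijective and $\alpha$ restricts to a linearisation of it.
\item[(A3)] $f(D)=D'$ and $f(M)=M'$. For $q\in\pi(m)$, we have $f=\alpha$ on $M_q$, the group $\langle M_q,M_q'\rangle$ is a $q$-group, and $f(J_q)=J_q'$ for some complement $J_q$ of $M_q$ in $D$.
\item[(A4)] Either (a) the $C$-orbits are blocks for $G$, and $f(t)\in t'M'$ for all $t\in D$; or (b) $|S|=4$, $3\in\pi$, and one of the layers is $\sym(4)$.
\end{itemize}
In case (b), let $\sym(4)$ be the $i$-th layer. Then $H\cap G_{i-1}$ has odd order, so it is normal in $H$ and acts trivially on $\delta_{i-1}$. Hence $G_\omega$ induces the full point stabiliser $\sym(3)$ of this layer.

\begin{prop}\label{prop:align}
Let $(H,H')$ be a reduced pair generating $G$, with $H$ as in Theorem~\ref{thm:main}(b) or (c1). After conjugating $H$ and $H'$ in $G$, there are $\alpha$ and $\omega$ such that $(G,H,\alpha,\omega)$ is aligned for $\pi=\pi(m)$. Moreover, $S$ can be chosen so that $f=\alpha$ on $S$ and, if $A=1$, so that $\omega^S$ is an orbit of a Sylow $2$-subgroup of $G$.
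\end{prop}
\begin{proof}
Theorem~\ref{thm:affine} gives (A1), and Lemma~\ref{lem:lin} gives (A2) for any choice of conjugates and base point. So we may assume that $D\ne1$, and then $S\ne1$. Put $\sigma=\pi\cup\{2\}$. By (A1), each chief factor of a subgroup of $G$ is a $\pi'$-group or a $q$-group with $q\in\pi$.

Let $R\le G$ be minimal subject to containing conjugates of $D$ and $D'$. We may assume that it contains $D$ and $D'$. Suppose that $N=O^\sigma(R)\ne1$, and let $N/K$ be a chief factor of $R$. It is not a $\sigma$-group, so it is a $\pi'$-group. By coprime action, it has an odd number of $M$-invariant Sylow $2$-subgroups. So $D$ normalises a Sylow $2$-subgroup of $N/K$, and so does $D'$. By the minimality of $R$, this Sylow subgroup is normal, hence trivial. Now $N/K$ is a normal Hall $\sigma'$-subgroup of $R/K$, and the Schur--Zassenhaus theorem contradicts minimality. Thus $R$ is a $\sigma$-group, and therefore solvable.

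Descend through the systems of blocks of the chain. Whenever the layer has degree a power of a prime outside $\sigma$, the stabiliser in $R$ of the current block acts as an affine group of coprime order, so it fixes a sub-block. In this way we find a point $\omega$ with $|\omega^R|\le|D|$, that is, $\omega^R=\omega^D=\omega^{D'}$.

Choose a Hall system $(R_\tau)_{\tau\subseteq\sigma}$ of $R$ extending one of $R_\omega$. After conjugating $H$ and $H'$ by elements of $R$, it also extends Hall systems of $D$ and $D'$. Comparing orders gives
\[
\omega^{R_\tau}=\omega^{D\cap R_\tau}=\omega^{D'\cap R_\tau}\qquad(\tau\subseteq\sigma).
\]
Take $S=D\cap R_{\{2\}}$. A transitive $q$-group of degree $q$, or a $2$-group of degree $4$, has at most one regular cyclic subgroup. So $f$ is an isomorphism on $S$ and on each $M_q$. These maps combine to an isomorphism $\alpha:D\to D'$ satisfying (A3).

It remains to prove (A4). A layer of degree $4$ contains a $4$-cycle, so it is $\sym(4)$. Suppose that the $i$-th layer is of this kind and $3\notin\pi$. The stabiliser in $R$ of any $\delta_i$-block then induces a $2$-group on its four sub-blocks, containing $4$-cycles from both $D$ and $D'$. Hence $z$ and $z'$ act identically on $\delta_{i-1}$, and their orbits are blocks for $G$. This contradicts the primitivity of the layer.

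We may therefore assume that all layers of even degree have degree $2$. Let $Q\le G$ be minimal subject to containing conjugates $C^x$ and $C'^y$. By Lemma~\ref{lem:chain}(iii), $Q$ has an affine chain on each of its orbits, and these have length $|C|$, $2|C|$ or $4|C|$. Suppose that some orbit has even length. Repeatedly pass to the action on the orbits of a non-trivial normal $p$-subgroup, $p$ odd. We reach an image $\bar Q$ of even degree in which $F=F(\bar Q)$ is a $2$-group. Every supplement of $F$ contains conjugates of the images of $C^x$ and $C'^y$, so $F\le\Phi(\bar Q)$. It follows that $F(\bar Q/F)=1$. The $F$-orbits have length at most $4$, so the kernel of the action on them is solvable, and hence equals $F$. By Lemma~\ref{lem:chain}(i)--(ii), $\bar Q=F\le\Phi(\bar Q)$, which is absurd.

So $C^x$ and $C'^y$ have the same orbits. These are blocks for $\langle H^x,H'^y\rangle=G$, and hence they are also the orbits of $C$ and $C'$. As $f=\alpha$ on $S$ and $f(D)=D'$, we obtain (A4)(a).
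\end{proof}

\section{Proof of Theorem~\ref{thm:v2}}\label{sec:proof}

The first two lemmas show that alignment is inherited.

\begin{lem}\label{lem:res}
Let $(G,H,\alpha,\omega)$ be aligned, and let $T\le G$ contain every $\pi$-element of $G_\omega$. Suppose that $U=T\cap H$ and $\tilde U=T\cap H'$ are transitive on $\Gamma=\omega^T$, and that each $\Gamma^h$, $h\in H$, is an orbit of a subgroup of $H'$. Then $\tilde U=U'$, and $(T^\Gamma,U,\alpha,\omega)$ is aligned. In particular, this applies whenever $T\ge G_\omega$.
\end{lem}
\begin{proof}
We have $f(U)=\tilde U$. Let $p\in\pi(|A|)$ and $a\in A_p$. By hypothesis, $f(Ua)=f(a)Y$ for some $Y\le H'$ of order $|U|$, and so $f_p(U_pa)=f_p(a)Y_p$. If $|U_p|=p$, then (L1) gives $f_p=\alpha$ on $U_p$. In all cases $\tilde U_p=U_p'$ and (A2) is inherited.

By (A3), $f(U\cap D)=\tilde U\cap D'$. We must show that this is $(U\cap D)'$, which is clear if $D$ has only one subgroup of this order. So assume that $D$ is non-abelian and that $U$ contains a generator $t$ of a Sylow $2$-subgroup. For each $q\in\pi(m)$ not dividing $|U|$, each of $\tilde U\cap D'$ and $(U\cap D)'$ lies in exactly one complement of $M'_q$ in $D'$, and each is the intersection of the complements obtained in this way. It is enough to show that the two complements coincide for every such $q$.

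If $t\in J_q$, both are $J_q'$. Otherwise write $t=jd$ with $j\in J_q$ and $1\ne d\in M_q$. By (A3), $d^{-1}d'$ is a $q$-element of $G_\omega$, so it lies in $T$. Hence $\omega^{jd'}\in\Gamma$, that is, $f(j)d'\in\tilde U$. This element has order prime to $q$, so $f(j)\in J_q'$ inverts $M_q'$. Thus $f(j)j'^{-1}$ belongs to $C_{J_q'}(M_q')$, which lies in every complement. So $f(j)d'$ and $t'=j'd'$ determine the same complement. This proves that $\tilde U=U'$.

Now (A1) follows from Lemma~\ref{lem:chain}(iii), while (A3) and (A4)(a) follow by intersecting with $U$. Suppose that (A4)(b) holds at the $i$-th layer. If $|U|$ is odd, the restriction satisfies (A4)(a). Otherwise $T\cap G_i$ contains $z$ and a $3$-element of $G_\omega$ acting non-trivially on the layer. So $T\cap G_i$, and hence $U\cap G_i$, is transitive on the layer. The former thus induces a $3$-cycle and a $4$-cycle, and (A4)(b) persists.
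\end{proof}

\begin{lem}\label{lem:quo}
Let $(G,H,\alpha,\omega)$ be aligned, and let $N\lhd G$ have orbit partition $\delta$, where $\omega^N=\omega^L$ for a $p$-subgroup $L$ of $H$. Put $\bar H=H/L$ if $L\lhd H$, and $\bar H=C$ otherwise. Then $\alpha$ induces an isomorphism $\bar\alpha$ such that $(G^\delta,\bar H,\bar\alpha,\omega^N)$ is aligned. If $\bar\alpha$ is compatible with $G^\delta$, then $\omega^{h'}\in\omega^{hG_\omega N}$ for all $h\in H$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:res}, $\omega^N=\omega^{L'}$, so $f(Lh)=L'f(h)$ for all $h\in H$. If $L$ is not normal, it is a Sylow $2$-subgroup of $D$, and $C$ and $C'$ are regular on $\delta$. This gives $\bar\alpha$ and the last assertion.

Lemma~\ref{lem:chain}(i) gives (A1). The surviving maps in (A2) are unchanged, unless $1<L<A_p$; then the new $f_p$ equals $\bar\alpha$ by (L1). Conditions (A3) and (A4)(a) pass to images, or, when $\bar H=C$, to intersections with $C$. Finally, a layer $\sym(4)$ survives unless $|\delta|$ is odd, and then (A4)(a) follows from (A3).
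\end{proof}

The next lemma handles Sylow subgroups of order $p^2$. A related argument with supports of Fourier coefficients appears in \cite{WQYG}.

Let $H,H'\le G$ be regular, with central subgroups $V,V'$ whose orbits form the same system of blocks $\delta$. Put $\Delta=\omega^V$, and let $N\lhd G$ with $\langle V,V'\rangle\le N\le G_\delta$. For an irreducible character $\theta$ of $N$ occurring in $\CC\Delta$, let $T_\theta$ be its stabiliser in $G$ and $K_\theta$ its kernel. Let $\Gamma_\theta$ be the union of the blocks $\Delta_1\in\delta$ such that $\theta$ occurs in $\CC\Delta_1$.

\begin{lem}\label{lem:cliff}
With this notation, the following hold.
\begin{enumerate}[\rm (i)]
\item $T_\theta\cap H$ and $T_\theta\cap H'$ are transitive on $\Gamma_\theta$. Every $G$-image of $\Gamma_\theta$ is an orbit of a subgroup of $H$ and of a subgroup of $H'$.
\item Let $\alpha:H\to H'$ be an isomorphism that restricts to an isomorphism $V\to V'$ compatible with $N^\Delta$. Suppose that
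\begin{equation}\label{eq:local}
\omega^{h^\alpha}\in\omega^{h(T_\theta)_\omega K_\theta}\quad\text{for all $\theta$ and all }h\in T_\theta\cap H.
\end{equation}
Then $\alpha$ is compatible with $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Suppose that a $G$-conjugate $\eta$ of $\theta$ occurs in $\CC\Delta_1$ and in $\CC\Delta_1^h$, where $h\in H$. Then $\eta$ and $\eta^h$ both occur in $\CC\Delta_1^h$, and they agree on $V$. This module is multiplicity-free for $V$, so $\eta^h=\eta$. The same argument applies to $H'$.

(ii): Extend $\phi:\omega^h\mapsto\omega^{h^\alpha}$ linearly to $\CC\Omega$. We must show that $\underline X\phi=\underline X$ for every $G_\omega$-orbit $X$. Let $e$ be a primitive idempotent of $\CC V$ and put $e'=e^\alpha$, so that $e\phi=\phi e'$. As $\CC\Delta$ is multiplicity-free for $V$, the vector $\omega e$ lies in an irreducible $N$-submodule, with character $\theta$, say. On $\CC\Delta$ the map $\phi$ commutes with all $N$-endomorphisms, so $\omega e'=\omega e\phi$ lies in the same submodule.

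For $\Delta_1\in\delta$, there is an $N$-homomorphism $\CC\Delta\to\CC\Delta_1$ sending $\omega$ to $\underline{X\cap\Delta_1}$. If $\Delta_1\not\subseteq\Gamma_\theta$, it kills $\omega e$ and $\omega e'$. Hence $X$ may be replaced by $X\cap\Gamma_\theta$ in $\underline Xe$ and $\underline Xe'$.

The $K_\theta$-orbits on $\Gamma_\theta$ are blocks for $T_\theta$. So they are the orbits of a subgroup of $V$, and of a subgroup of $V'$. These subgroups fix $e$ and $e'$, respectively, because $K_\theta$ fixes $\omega e$ and $\omega e'$. Therefore the average $\xi$ of $\underline{X\cap\Gamma_\theta}$ over $K_\theta$ satisfies $\underline Xe=\xi e$ and $\underline Xe'=\xi e'$. As $\xi$ is invariant under $(T_\theta)_\omega K_\theta$, we have $\xi\phi=\xi$ by \eqref{eq:local}. Thus
\[
\underline X\phi e'=\underline Xe\phi=\xi e\phi=\xi\phi e'=\xi e'=\underline Xe'.
\]
Summing over $e$ completes the proof.
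\end{proof}

\begin{prop}\label{prop:comp}
If $(G,H,\alpha,\omega)$ is aligned, then $\alpha$ is compatible with $G$.
\end{prop}
\begin{proof}
Take a counterexample of least degree. The block used in the first claim corresponds to the subgroup $H(p)$ of \cite{KS}.

\begin{claim}\label{c:1}
Let $N$ be a normal $p$-subgroup of $G$ such that $N_\omega$ acts trivially or transitively on each $N$-orbit. Then $N$ is semiregular.
\end{claim}
Otherwise the fixed points of $N_\omega$ form a proper block $\Gamma$. If $\omega^h\in\Gamma$, then $\omega^{h'}\in\omega^{hG_\omega}$ by Lemma~\ref{lem:res} and minimality. If $\omega^h\notin\Gamma$, then $\omega^{hG_\omega N}=\omega^{hG_\omega}$, and Lemma~\ref{lem:quo} gives the same conclusion. This is a contradiction.

\begin{claim}\label{c:2}
For each $p\in\pi(|C|)$, one of the following holds.
\begin{enumerate}[\rm (i)]
\item $|O_p(G)|\le p$ and $O_p(G)\le C_p\cap C_p'$.
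\item $|C_p|=p^2$, the groups $O_p(G)$, $C_p$ and $C_p'$ have the same orbits, and the kernel $N_p$ of $G$ on these orbits is centralised by all $p'$-elements of $H$ and of $H'$.
\end{enumerate}
\end{claim}
We may assume that $O_p(G)\ne1$; let $\delta$ be its orbit partition. If the orbits have length $p$, then $|O_p(G)|=p$ by Claim~\ref{c:1}. Also, $G_\delta$ acts on each block within $\AGL(1,p)$, so it has a normal Sylow $p$-subgroup. This gives (i).

If the orbits have length $p^2$, apply Lemma~\ref{lem:cliff} with $V=A_p$ and $N=G_\delta$, using (L2). By (A1) and Lemma~\ref{lem:chain}(iii), the $\pi$-elements of $G_\omega$ act trivially on $\Delta$, so they lie in every $T_\theta$. Thus Lemma~\ref{lem:res} applies to $T_\theta$, and then Lemma~\ref{lem:quo} applies to $K_\theta$. If all $K_\theta$ were non-trivial, the degree would drop for every $\theta$. Then \eqref{eq:local} would hold, a contradiction. So $N$ is faithful on $\Delta$, and Lemma~\ref{lem:chain}(iii)--(iv) gives (ii).

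\begin{claim}\label{c:3}
If $S\ne1$, then $C$ centralises $O_2(G)$.
\end{claim}
Put $N=O_2(G)$ and assume that $N\ne1$. Under (A4)(a), the kernel of $G$ on the $C$-orbits meets $N$ trivially, as these orbits have odd length. So it centralises $N$.

Under (A4)(b), take the least $i$ with $N\le G_i$. Then $N$ is transitive on the $i$-th layer, which must be $\sym(4)$. Hence $\Delta=\omega^N$ has length $4$ and its stabiliser induces $\sym(4)$ on it. So $N$ acts on each of its orbits as a Klein four-group, and $z\in N$ because $z$ acts within these groups. Note that $C$ permutes the $N$-orbits regularly. Write $\Delta=\omega^{\langle t\rangle}$ with $t\in H$.

Let $K_1,K_2,K_3$ be the subgroups of index $2$ in $N$ containing $N_\omega$, with $z\in K_1$. Then $K_2^t=K_3$, and $G_\omega$ permutes the $K_a$ transitively. So the number
\[
n_a=\big|\{c\in C\mid K_a\in\{K_1^c,K_2^c,K_3^c\}\}\big|,
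\]
which counts the $N$-orbits whose kernel lies in $K_a$, does not depend on $a$. As $C$ centralises $z$, the number $n_1=|N_C(K_1)|$ is odd. If $K_3^c=K_2$ for some $c\in C$, then $n_2=2|N_C(K_2)|$, which is impossible. Thus $n_a=|N_C(K_a)|$ for all $a$. Every subgroup of $C$ is $t$-invariant, so $N_C(K_2)=N_C(K_3)$. This group normalises $K_2\cap K_3=N_\omega$, and hence $K_1$. So the three normalisers coincide. Consequently, for each $c\in C$, either $N_\omega^c=N_\omega$ or $N_\omega N_\omega^c=N$. By Claim~\ref{c:1}, $|N|=4$. As $C$ has odd order and centralises $z$, it centralises $N$. This proves Claim~\ref{c:3}.
\medskip

If Claim~\ref{c:2}(i) holds for $p$, then $C_p$ centralises $F(G)$ by Claims~\ref{c:2} and \ref{c:3}. Lemma~\ref{lem:chain}(ii) then gives $C_p=C'_p=O_p(G)$. In this case we put $N_p=C_p$, and note that $\alpha$ is the identity on $C_p$ by (A2) or (A3). It follows that the $C$-orbits are the orbits of the normal subgroup $\prod_pN_p$.

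\begin{claim}\label{c:4}
There is a Sylow $2$-subgroup $S_1$ of $D$ such that, for each $t\in S_1$, some $g\in G_\omega$ centralises $C'$ and maps $\omega^t$ to $\omega^{t'}$.
\end{claim}
Under (A4)(a), take $S_1=D\cap\bigcap_qJ_q$. Then $f(t)\in S_1'\cap t'M'=\{t'\}$, and $g=1$ will do.

Under (A4)(b), $G$ induces $\sym(4)$ on the $C$-orbits. As $z$ centralises every $N_p$, Lemma~\ref{lem:chain}(ii) shows that $O_2(G)\ne1$. Its orbit through $\omega$ has length $4$, and by Lemma~\ref{lem:res} it equals $\omega^{S_1}=\omega^{S_1'}$ for a Sylow $2$-subgroup $S_1$. The normal subgroup $Z=\bigcap_pC_G(N_p)$ contains $[s,G]$, so it induces at least $\alt(4)$ on the $C$-orbits. Hence $(ZC')_\omega$ is transitive on $\omega^{S_1}\setminus\{\omega\}$. It centralises $C'$, and the claim follows.
\medskip

Finally, let $h=t\prod_pc_p$ with $t\in S_1$ and $c_p\in C_p$. If $|C_p|=p$, then $c_p'=c_p$. If $|C_p|=p^2$, then (L2) gives $g_p\in(N_p)_\omega$ with $\omega^{c_pg_p}=\omega^{c_p'}$, and $N_p$ commutes with $t$, $c_r$ and $c_r'$ for $r\ne p$. Applying the $g_p$ in turn moves $\omega^h$ to $\omega^{t\prod c_p'}$. The element $g$ of Claim~\ref{c:4} moves this point to $\omega^{h'}$. So $\alpha$ is compatible, a contradiction.
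\end{proof}

Propositions~\ref{prop:align} and \ref{prop:comp} prove Theorem~\ref{thm:v2} in cases (b) and (c1). In the remaining case the isomorphism on $D$ sometimes has to be changed.

\begin{prop}\label{prop:c2}
Theorem~\ref{thm:v2} holds for $H=V\times D$, where $V\cong\Z_p^2$, $D$ is $D_{2q}$ or $\dic_{4q}$, and $p,q$ are odd primes with $q\mid p^2-1$.
\end{prop}
\begin{proof}
Here $p>q$, so $p$ does not divide the order of a layer of degree $2$, $4$ or $q$. By Theorem~\ref{thm:affine}, the orbits of a Sylow $p$-subgroup of $G$ have length at most $p^2$. After conjugation, $V$ and $V'$ therefore have the same orbits, and these form a system of blocks $\delta$. The group $\bar G=G^\delta$ is a $p'$-group generated by the reduced pair $(D,D')$. After a further conjugation, Proposition~\ref{prop:align} gives an aligned quadruple $(\bar G,D,\beta,\Delta)$. Let $\bar f:D\to D'$ be its bijection, and choose $\omega\in\Delta$.

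We use Lemma~\ref{lem:cliff}, with $N$ the subgroup generated by all $p$-elements of $G$. Lemma~\ref{lem:lin} gives an isomorphism $\alpha:V\to V'$ compatible with $N^\Delta$. Put $U_\theta=T_\theta\cap D$, so that $\bar f(U_\theta)=T_\theta\cap D'$, and let $R_\theta=\langle U_\theta,\bar f(U_\theta)\rangle\le G$. Call an isomorphism $\gamma:D\to D'$ \emph{good} if, for every $\theta$, it restricts to an isomorphism $U_\theta\to\bar f(U_\theta)$ compatible with the action of $R_\theta$ on the blocks in $\Gamma_\theta$.

We first show that $\alpha\times\gamma$ is compatible with $G$ if $\gamma$ is good. Fix $\theta$, and consider all groups as acting on the $K_\theta$-orbits in $\Gamma_\theta$. There $N$ is faithful on the image of $\Delta$, so $R_\theta$ centralises $N$ by Lemma~\ref{lem:chain}. As $N$ has index prime to $p$ in $T_\theta$, the Sylow $p$-subgroup of $R_\theta$ is central, hence a direct factor. It is trivial, because $R_\theta$ is generated by $p'$-elements. So the stabiliser of $\Delta$ in $R_\theta$, which centralises $V$, is trivial on the image of $\Delta$. Given $u\in U_\theta$, there is therefore $g\in R_\theta$ fixing $\omega$ with $\omega^{ug}=\omega^{u^\gamma}$. Given $v\in V$, there is $n\in N_\omega$ with $\omega^{vn}=\omega^{v^\alpha}$. Then $\omega^{vung}=\omega^{v^\alpha u^\gamma}$, which proves \eqref{eq:local}.

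It remains to find a good isomorphism. By Lemma~\ref{lem:cliff}(i), all $\bar G_\Delta$-images of $\Delta^{U_\theta}$ have the form $\Delta^U$ with $U\le D$. In particular, $\Delta^{U_\theta}$ is a block for $\bar G$ if $D$ has only one subgroup of order $|U_\theta|$.

\smallskip
\emph{Case 1: $\bar G$ satisfies {\rm(A4)(b)}.} Then $|D|=12$. The $M$-orbits are not blocks, since by Sylow's theorem a reduced pair would induce a $2$-group on them. Thus $\sym(4)$ is the first layer, and its blocks are the orbits of $O_2(\bar G)$, which contains $z$. By the last assertion of Proposition~\ref{prop:align}, the block through $\Delta$ is $\Delta^S$. If $|U_\theta|$ is even, then all $\bar G_\Delta$-images of $\Delta^{U_\theta}$ contain $\Delta^z$, and so $U_\theta\ge S$. As $U_\theta\ne M$, we get $U_\theta\in\{1,S,D\}$. So $\beta$ is good, by Proposition~\ref{prop:comp} and because $\bar f=\beta$ on $S$.

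\smallskip
\emph{Case 2: $\bar G$ satisfies {\rm(A4)(a)}.} The groups $M$ and $M'$ induce the same group on each of their orbits, so
\[
\bar f(s^id)=(s^id^{a_i})^\beta\qquad(d\in M)
\]
for some $a_i\in\F_q^*$ with $a_0=1$. If $U_\theta$ is not a Sylow $2$-subgroup of $D$, then $U_\theta=(U_\theta\cap S)(U_\theta\cap M)$. By this formula and Lemma~\ref{lem:chain}(iii), $(R_\theta,U_\theta,\beta,\Delta)$ is then aligned on $\Delta^{U_\theta}$. So $\beta$ is good by Proposition~\ref{prop:comp}, unless some $U_\theta$ is a Sylow $2$-subgroup. Assume the latter.

If $|S|=4$, then every $D$-image of this $\Delta^{U_\theta}$ is invariant under $z$ and $z^\beta$ and meets each $M$-orbit once. Hence $z=z^\beta$ in $\bar G$. In any case, $a_i=1$ for even $i$, and $a_i$ has a constant value $a$ for odd $i$. If $a=1$, then $\beta=\bar f$ is good. Let $a\ne1$, and define
\[
(s^id)^\gamma=(s^id^a)^\beta .
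\]
This isomorphism agrees with $\bar f$ on all $2$-subgroups. Fix a generator $d$ of $M$ and write $(i,x)$ for $\Delta^{s^id^x}$. The element $s^\beta s^{-1}$ maps $(i,x)$ to $(i,x/a)$ for even $i$, and to $(i,ax)$ for odd $i$. So $\gamma$ is compatible with $\bar G$. It is therefore good, unless $M\le U_\eta<D$ for some constituent $\eta$. We show that no such $\eta$ exists.

The element $d^{-1}d^\beta$ fixes $(i,x)$ for even $i$, and maps it to $(i,x+1/a-1)$ for odd $i$. Hence $G_\omega$ induces a transitive non-abelian group on the $q$ sets $\omega^{VS_1}$, where $S_1$ runs over the Sylow $2$-subgroups of $D$. In particular, all these sets have the form $\Gamma_\theta$. Together with $\Gamma_\eta$, they are $q+1\ge4$ pairwise incomparable sets, and Galois conjugate characters give the same set.

A non-regular transitive $p$-group of degree $p^2$ has the same orbits on pairs as $\Z_p\wr\Z_p$, so its rational permutation module has only three irreducible summands. Therefore $V^\Delta$ is a Sylow $p$-subgroup of $N^\Delta$. It is normal by Lemma~\ref{lem:chain}(ii), and so $N^\Delta=V^\Delta$. The constituents of $\CC\Delta$ now form a plane over $\F_p$, on which $G_\omega$ acts linearly as a $p'$-group. For any union $\Gamma$ of blocks, the characters $\theta$ with $\Gamma_\theta\supseteq\Gamma$ form a subspace. So our $q+1$ sets correspond to $q+1$ distinct lines. The set $\Gamma_\eta$ is a block, so $G_\omega$ fixes its line. By Maschke's theorem, $G_\omega$ acts on the plane as an abelian group. This contradicts its action on the other $q$ lines.
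\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:non}}\label{sec:non}

In this section, automorphisms are written on the left. Let $E$ be an additive abelian group and $W$ a group. A family $(X_w)_{w\in W}$ of subsets of $E$ defines the set $X=\{(e,w)\mid e\in X_w\}$. In $\cay(E\times W,X)$ there is an arc from $(e_1,x)$ to $(e_2,wx)$ exactly when $e_2-e_1\in X_w$. Members of a family that are not specified are empty.

\begin{lem}\label{lem:twist}
Let $x\mapsto x^*$ be a bijection from $W$ to a group $W^*$, and let $\kappa:W\to\aut(E)$ be any map. Suppose that the families $(X_w)_{w\in W}$ and $(Y_w)_{w\in W^*}$ satisfy
\[
X_w+\big(\kappa(x)^{-1}\kappa(wx)-1\big)E=X_w\quad\text{and}\quad\kappa(x)X_w=Y_{(wx)^*(x^*)^{-1}}
\]
for all $w,x\in W$. Then $\cay(E\times W,X)\cong\cay(E\times W^*,Y)$.
\end{lem}
\begin{proof}
The map $(e,x)\mapsto(\kappa(x)e,x^*)$ is an isomorphism, because $\kappa(wx)e_2-\kappa(x)e_1$ lies in $\kappa(x)X_w$ if and only if $e_2-e_1\in X_w$.
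\end{proof}

We shall use the following special case twice. Let $W$ act on $E$, and suppose that
\begin{equation}\label{eq:class}
X_w+(w-1)E=X_w,\qquad xX_w=X_{xwx^{-1}},\qquad Y_w=X_{w^{-1}}\qquad(w,x\in W).
\end{equation}
Then the lemma applies with $W^*=W$, $x^*=x^{-1}$ and $\kappa(x)=x^{-1}$. Moreover, the automorphisms $(e,w)\mapsto(xe,xwx^{-1})$ preserve $X$.

The first construction below was suggested by the polynomial isomorphisms used for elementary abelian groups, as in \cite{S}. The factor $E$ makes a smaller rank sufficient.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $\mathcal P$ be a set of $q+1$ pairwise independent vectors in $\F_q^2$. Write $E=\bigoplus_{d\in\mathcal P}\Z_{p_d}$, and choose $\zeta_d$ of multiplicative order $q$ modulo $p_d$. Let $W^*=\F_q^{\mathcal P}$ have standard basis $(u_d)$, and let $\rho:W^*\to\F_q^2$ be the linear map with $\rho(u_d)=d$. Put $W=\F_q^2\oplus\ker\rho$, so that $W\cong W^*\cong\Z_q^{q+1}$.

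Define $\varphi:\F_q^2\to W^*$ by $\varphi(\lambda d)=\lambda u_d$ for $\lambda\in\F_q$ and $d\in\mathcal P$. Then $\psi_d(a)=\varphi(a+d)_d-\varphi(a)_d$ equals $1$ if $a\in\langle d\rangle$, and $0$ otherwise. Hence $\psi_d(a+d)=\psi_d(a)$ and $\sum_d\psi_d(a)=1$ in $\F_q$, for every $a$. For $d\in\mathcal P$, $b\in\ker\rho$ and $w\in\rho^{-1}(d)$, put
\begin{align*}
X_0&=\Big\{(\zeta_d^{n_d})_d\ \Big|\ \sum n_d=0\Big\},& X_{(d,b)}&=\{e\mid e_d=\zeta_d^{b_d}\},\\
Y_0&=\Big\{(\zeta_d^{n_d})_d\ \Big|\ \sum n_d=1\Big\},& Y_w&=\{e\mid e_d=\zeta_d^{w_d}\},
\end{align*}
where $n_d\in\F_q$. By the properties of $\psi_d$, Lemma~\ref{lem:twist} applies with $(a,b)^*=\varphi(a)+b$ and $\kappa(a,b)=\operatorname{diag}(\zeta_d^{\psi_d(a)})$. So the two digraphs are isomorphic.

Suppose that a group isomorphism $\beta\times\alpha:E\times W\to E\times W^*$ maps $X$ onto $Y$, so that $\beta X_w=Y_{\alpha(w)}$. The sets $X_{(d,0)}$ are cosets of $q+1$ different subgroups. Hence the linear map $g:a\mapsto\rho\alpha(a,0)$ permutes $\mathcal P$. Put $\sigma(a)=\alpha(g^{-1}a,0)$; then $\sigma$ is linear and $\rho\sigma$ is the identity of $\F_q^2$. The element $(1,\dots,1)$ lies in $X_0$ and in every $X_{(d,0)}$, so its image lies in $Y_0$ and in every $Y_{\sigma(d)}$. This gives the contradiction
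\[
1=\sum_{d\in\mathcal P}\sigma(d)_d=\tr(\sigma\rho)=\tr(\rho\sigma)=2\quad\text{in }\F_q.
\]

Now let $q=2$ and $W=Q_8=\{\pm1,\pm w_1,\pm w_2,\pm w_3\}$. Let $\pm w_i$ fix the $i$-th coordinate of $E$ and negate the other two. Let $X_1$ be the orbit of $(1,1,1)$, and put
\[
X_{-1}=\{e\mid e_1\ne0,\ e_3=0\},\qquad X_{\pm w_i}=\{e\mid e_i=\pm1\},\qquad Y_w=X_{w^{-1}}.
\]
Then \eqref{eq:class} holds. Suppose that $\beta\times\alpha$ maps $X$ onto $Y$. The sets $X_{\pm w_i}$ show that $\beta$ is a signed permutation of the coordinates, and $X_{-1}$ shows that it is diagonal. So $\alpha(w_i)=\pm w_i$ for all $i$. Thus $\alpha$ is inner, and we may assume that it is trivial. Then $\beta=-1$, which does not preserve $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed groups are DCI-groups by Theorem~\ref{thm:v2} and, for $\alt(4)$, by \cite{CL}. Conversely, let $H$ be a DCI-group of cube-free order that is not listed. By Theorem~\ref{thm:list}, there are two possibilities.

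In the first, $H$ contains $\alt(4)\times\Z_p$ for a prime $p\ge5$; the case $p=5$ is excluded in \cite{WQG}. Let $K=\langle v_1,v_2\rangle$ be the Klein subgroup of $\alt(4)$, and let $c$ have order $3$. The sets
\[
X^{\pm}=\{(v_1,0),(v_2,1)\}\cup(Kc^{\pm1}\times\{0\})
\]
give isomorphic digraphs, via $(vc^i,e)\mapsto(vc^{-i},e)$ for $v\in K$. An automorphism mapping $X^+$ to $X^-$ would fix $v_1$ and $v_2$, and hence the coset $Kc$. This is a contradiction.

In the second, $H$ has the form in (c), but both (c1) and (c2) fail. Then there are distinct odd primes $p,q,r$ such that $p^2$ divides $|A|$, $q$ divides $\gcd(m,p^2-1)$, and $r$ divides $m|A|$. Put $V=\F_p^2$, $E=V\oplus\Z_r$ and $W=D_{2q}$, and let $\varepsilon$ be the sign character of $W$. Then $H$ has a subgroup that is, modulo a characteristic subgroup of order at most $2$, isomorphic to $K=E\rtimes W$. Here $W$ centralises $V$, and acts on $\Z_r$ trivially or by $\varepsilon$. Taking preimages of connection sets shows that $K$ is a DCI-group.

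We use a second action of $W$ on $E$. It is given by $\varepsilon$ on $\Z_r$, and on $V$ by a faithful representation in which the involutions act as reflections; this exists because $q\mid p^2-1$. For each involution $t$, choose a non-zero $t$-invariant linear form $\lambda_t$ on $V$, in such a way that $\lambda_{xtx^{-1}}=\lambda_tx^{-1}$. Any two of these forms are independent. As $q<p+1$, some $v_0\in V$ is fixed by no involution. Let $c\in W$ have order $q$, and put
\[
X_1=\{(xv_0,\varepsilon(x))\mid x\in W\},\qquad X_{c^{\pm1}}=V\times\{\pm1\},\qquad X_t=\lambda_t^{-1}(1)\times\Z_r,
\]
and $Y_w=X_{w^{-1}}$. Then \eqref{eq:class} holds. Since every $X_t$ is $\Z_r$-invariant, $X$ and $Y$ define the same digraphs over $K$ as over $E\times W$. So some automorphism of $K$ maps $X$ onto $Y$.

Let it induce $\beta$, $\gamma$ and $\alpha$ on $V$, $\Z_r$ and $K/E=W$. As $\langle c\rangle$ and $\Z_rW$ are characteristic in $K$, we have $(\beta\oplus\gamma)X_w=Y_{\alpha(w)}$ for all $w$. Hence $\alpha(c)=c^{\pm1}$, and $\alpha$ is inner. The maps $(e,w)\mapsto(xe,xwx^{-1})$ are automorphisms of $K$ as well, so we may assume that $\alpha$ is trivial. Then the sets $X_t$ give $\beta=1$, and $X_c$ gives $\gamma=-1$. Thus $(v_0,-1)\in X_1$, contrary to the choice of $v_0$.
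\end{proof}

Theorem~\ref{thm:non} also gives undirected examples. Suppose that $X$ and $Y$ show that an abelian group $H$ is not a DCI-group, and let $r$ be an odd prime not dividing $|H|$. Then $(X\times\{1\})\cup(X^{-1}\times\{-1\})$ and the corresponding set for $Y$ define isomorphic graphs over $H\times\Z_r$. An automorphism relating them would map $X$ to $Y$ or $Y^{-1}$, which is impossible. So $\Z_2^3\times\Z_3^3\times\Z_5$, for example, is not a CI-group.

Beyond cube-free orders the classification remains open, and Theorem~\ref{thm:non} shows that even its abelian part is not determined by the DCI property of the Sylow subgroups. We have not settled the following two cases.

\begin{question}
Which of the groups in Corollary~\ref{cor:8} are DCI-groups? Is every abelian group of odd order whose Sylow subgroups are elementary abelian of rank at most $3$ a DCI-group?
\end{question}

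\end{document}
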